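# Poincaré–Birkhoff–Witt theorems for all unital operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín Camarena, Brantner and Heuts deduced a Poincaré–Birkhoff–Witt (PBW) theorem for spectral Lie algebras from a family of composition squares of little cubes operads, indexed by three integers. We replace these integers by two arbitrary maps of unital operads in spaces, with a finiteness condition on one of them. In particular, every unital operad has its own spectral "Lie operad" and satisfies a PBW theorem. As applications, we give a closed formula for the Betti numbers of Boardman–Vogt tensor products with $E_k$, construct a family of Koszul self-dual operads, and lift the Sabinin operad to the sphere spectrum.

## 1. Introduction

### Previous results

For an operad $O$ in spaces, write $\bar O$ for $\Sigma^\infty_+O$ with arity zero removed. Write $s$ for operadic suspension, $K$ for Koszul duality, $\mathbf 1$ for the trivial operad, and $\mathbb L=K\bar E_\infty$ for the spectral Lie operad. A commutative square of operads
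$$\begin{array}{ccc}A&\to&A'\\ \downarrow&&\downarrow\\ B&\to&B'\end{array}$$
is a *composition square* if $B\circ_AA'\to B'$ is an equivalence. The main theorems of [ACBH, 1.2 and 1.6] give composition squares
$$\bar E_1\circ_{s\mathbb L}\mathbf 1\simeq\bar E_\infty,\qquad s^k\bar E_m\circ_{\bar E_{k+m}}\bar E_{k+m+n}\simeq s^k\bar E_{m+n}.\tag{1}$$

To my knowledge, these and their limiting cases are the strongest known PBW theorems over the sphere. They use the maps $\bar E_{k+m}\to s^k\bar E_m$ of Heuts–Land [HL] and the self-duality $K\bar E_n\simeq s^{-n}\bar E_n$ of Ching–Salvatore [CS]. Related work of Knudsen [Kn], Heine [Hei] and Blans–Heuts [BH] also concerns the Lie and little cubes operads.

In ordinary algebra, operads of primitives are known in greater generality, through the Lie theory of Hopf operads of Livernet–Patras [LP] and Loday's triples of operads [Lo]. These are the classical models for our construction.

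### New results

A one-coloured operad $O$ in spaces is:

- *unital* if $O(0)\simeq *$;
- *reduced* if it is unital and $O(1)\simeq *$;
- *finite* if it is reduced and every $\Sigma^\infty_+O(n)$ is a finite spectrum.

Finiteness places no condition on the $\Sigma_n$-actions, so $E_k$ is finite for $0\le k\le\infty$. We write $\boxtimes$ for the derived Boardman–Vogt tensor product.

**Theorem A.** *To a finite operad $Q$ and a unital operad $O$ one can assign an operad $\mathbb P(Q,O)$ in spectra, contravariantly in $Q$ and covariantly in $O$, with the following properties.*

1. *Left $\mathbb P(Q,O)$-modules in positive arities are equivalent to connected $O$-algebras in $Q$-coalgebras in symmetric sequences.*
2. *$\mathbb P(E_0,O)\simeq\bar O$, naturally in $O$.*
3. *For every map $Q'\to Q$ of finite operads and every map $O\to O'$ of unital operads, the following is a composition square:*
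$$\begin{array}{ccc}\mathbb P(Q,O)&\to&\mathbb P(Q,O')\\ \downarrow&&\downarrow\\ \mathbb P(Q',O)&\to&\mathbb P(Q',O').\end{array}$$

**Theorem B.** *Let $Q$ be finite, let $O$ be unital, and let $0\le k<\infty$.*

1. *$Q\boxtimes E_k$ is finite, and $\mathbb P(Q,O\boxtimes E_k)\simeq s^k\mathbb P(Q\boxtimes E_k,O)$, naturally in $Q$ and $O$.*
2. *$\mathbb P(E_\infty,E_\infty)\simeq\mathbf 1$.*
3. *If $O$ is finite, then $K\mathbb P(Q,O)\simeq\mathbb P(O,Q)$, naturally in $O$. In particular, $\mathbb P(Q,Q)$ is Koszul self-dual.*

It follows that
$$\mathbb P(Q,E_0)\simeq K\bar Q,\qquad \mathbb P(E_k,E_m)\simeq s^{-k}\bar E_{k+m},\qquad \mathbb P(E_\infty,E_m)\simeq s^m\mathbb L.$$
The first square in (1) is the case $(E_0\to E_\infty,\ E_1\to E_\infty)$ of Theorem A(3). The second is the $k$-fold suspension of the case $(E_0\to E_k,\ E_m\to E_{m+n})$.

Put $\mathbb L_O=\mathbb P(E_\infty,O)$. For a space $Z$, let $Z^\vee$ be the dual of $\Sigma^\infty_+Z$.

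**Theorem C (PBW).**

1. *For every unital operad $O$ there is a composition square giving*
$$\bar O\circ_{\mathbb L_O}\mathbf 1\simeq\bar E_\infty.$$
2. *Let $O$ be reduced and $Q$ finite. Let $\mathfrak g$ be a $\mathbb P(Q,O)$-algebra in a stable presentably symmetric monoidal $\infty$-category. The $\bar O$-algebra $U\mathfrak g=\bar O\circ_{\mathbb P(Q,O)}\mathfrak g$ has a natural exhaustive multiplicative filtration with*
$$\operatorname{gr}U\mathfrak g\simeq\bigoplus_{n\ge1}(Q(n)^\vee\otimes\mathfrak g^{\otimes n})_{h\Sigma_n}.$$
*The algebra structure on $\operatorname{gr}U\mathfrak g$ is restricted from an $\bar E_\infty$-structure, which is the free one when $Q=E_\infty$.*
3. *If $O$ is reduced and $O(2)\ne\emptyset$, there are nonequivariant splittings, indexed by the partitions $\pi$ of a nonempty finite set $I$:*
$$\Sigma^\infty_+O(I)\simeq\bigoplus_{\pi}\ \bigotimes_{b\in\pi}\mathbb L_O(b).$$

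Part (1) applies, for instance, to the framed little discs operads. Parts (2) and (3) apply to nonassociative operads such as the operad of unital magmas.

The next consequence is a statement purely about operads in spaces. For a general reduced $O$, the previous information on $O\boxtimes E_k$ known to me is the connectivity bound of Schlank–Yanovski [SY].

**Corollary D.** *Let $O$ be reduced with $O(2)\neq\emptyset$, and let $0\le k<\infty$. Then*
$$\Sigma^\infty_+(O\boxtimes E_k)(I)\simeq\bigoplus_\pi\Sigma^{k(|I|-|\pi|)}\bigotimes_{b\in\pi}\mathbb L_O(b).$$
*Suppose the spaces $O(n)$ have homology of finite type over a field $\mathbb F$, and put $F_O(q,t)=\sum_{n,i}\dim H_i(O(n);\mathbb F)\,q^it^n/n!$. Then*
$$\log F_{O\boxtimes E_k}(q,t)=q^{-k}\log F_O(q,q^kt).$$

**Corollary E.** *Let $O$ be a reduced operad in sets with $O(2)\ne\emptyset$. Then each $\mathbb L_O(n)$ is a wedge of $0$-spheres, and $H_0\mathbb L_O$ is the Livernet–Patras operad of primitive elements of $\mathbb Z[O]$.*

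**Sources of ideas.** The link between composition squares and Beck–Chevalley maps is [ACBH, Lemma 3.3]. Proposition 4.2 is a form of Koszul duality for left modules (compare [FG] and [Heu]); we prove the version we need. The case $Q=E_\infty$ of Lemma 4.1, and the use of linearity over symmetric sequences, appear in [BH, §2], following Raksit. The filtration in Section 7 is the one that [ACBH, §5] adapts from Gaitsgory–Rozenblyum. Using bar constructions to produce operad maps is due to [HL]. Our proofs use neither (1) nor the self-duality of $E_n$.

## 2. Conventions and quoted results

"Category" means $\infty$-category, and "realization" means geometric realization. We enlarge the universe when needed.

Operads in spaces are regarded as $\infty$-operads with a distinguished colour. Among unital operads, $E_0$ is initial and $E_\infty$ is terminal. Both unital and reduced operads are closed under $\boxtimes$, with unit $E_0$ ([HA, §2.3.1], [SY]). We use Dunn additivity $E_k\boxtimes E_m\simeq E_{k+m}$, including the case $m=\infty$.

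Let $\mathcal E=\operatorname{Fun}(\mathrm{Fin}^\simeq,\mathrm{Sp})$, with Day convolution $\otimes$ and unit $\mathbb S$. Let $x\in\mathcal E$ be the sphere in arity one. Let $\mathcal M\subset\mathcal E$ consist of the sequences vanishing in arity zero.

The category $\mathcal E$ is the free stable presentably symmetric monoidal category on $x$. By definition, $-\circ N$ is the colimit-preserving symmetric monoidal endofunctor sending $x$ to $N$. Thus $(\mathcal M,\circ,x)$ acts on $\mathcal E$ from the right by symmetric monoidal functors, and
$$(X\circ N)(I)=\bigoplus_\pi X(\pi)\otimes\bigotimes_{b\in\pi}N(b).$$
A *spectral operad* is an algebra $A$ in $\mathcal M$. It is *reduced* if $A(1)\simeq\mathbb S$. Its suspension is the conjugate $sA=\Sigma^{-1}x\circ A\circ\Sigma x$.

We use the following standard facts.

**(F1) Algebras as functors** ([GGN], [HA, §2.2.4]). Symmetric monoidal categories form a closed symmetric monoidal category. We denote its product by $\boxtimes$. Its internal hom is $[\mathcal T,\mathcal D]=\operatorname{Fun}^\otimes(\mathcal T,\mathcal D)$, with the pointwise tensor product.

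The free functor from categories is symmetric monoidal. Hence an action of $\mathcal M$ on $\mathcal D$ by symmetric monoidal functors is a module structure, and it induces such an action on $[\mathcal T,\mathcal D]$, functorially in $\mathcal T$. We have
$$\operatorname{Alg}_O(\mathcal D)=[\operatorname{Env}O,\mathcal D],\qquad \operatorname{coAlg}_Q(\mathcal D)=[(\operatorname{Env}Q)^{op},\mathcal D],$$
and $\operatorname{Env}$ preserves $\boxtimes$, by the universal property of the Boardman–Vogt product.

The category $[\mathcal T,\mathcal D]$ is the end $\int_{\langle n\rangle\in\mathrm{Fin}_*}\operatorname{Fun}(\mathcal T^n,\mathcal D^n)$. Therefore a cone in it which is a limit cone at every object of $\mathcal T$ is a limit cone.

**(F2) Free algebras** ([HA, §§3.1.3, 3.2]). Let $\mathcal D$ be cocomplete, with tensor product preserving colimits in each variable. Realizations of algebras, and all colimits of coalgebras, are computed in $\mathcal D$.

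For $f:O\to O'$, restriction $f^*$ has a left adjoint $f_!$, given by operadic left Kan extension. It commutes with colimit-preserving symmetric monoidal functors, in the sense that the Beck–Chevalley maps are equivalences.

In any symmetric monoidal category, suppose the colimit of the objects $M^{\otimes n}$ over $\coprod_nO(n)_{h\Sigma_n}$ exists and is preserved by every $Y\otimes-$. Then it is the free $O$-algebra on $M$.

**(F3) Augmentation ideals** ([HA, 5.4.4.10]). For unital $O$, the augmentation ideal identifies augmented $O$-algebras in $\mathcal E$ with nonunital ones, that is, with left $\bar O$-modules. This is compatible with restriction in $O$ and with the action of $\mathcal M$.

**(F4) Recognition of module categories** ([HA, 4.8.5.5, 4.8.5.8]). An *$\mathcal M$-category* is a right $\mathcal M$-module in categories with realizations and realization-preserving functors. For an object $d$ of an $\mathcal M$-category $\mathcal D$, call $(\mathcal D,d)$ *operadic* if $d\circ-:\mathcal M\to\mathcal D$ has a right adjoint $G$ such that:

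- $G$ is conservative and preserves realizations;
- the projection maps $G(X)\circ N\to G(X\circ N)$ are equivalences.

The functor $A\mapsto(\operatorname{LMod}_A(\mathcal M),A)$, acting on maps by extension of scalars, is an equivalence from spectral operads to operadic pairs. Under it, $G$ is the forgetful functor, and $A=G(d)$ is the endomorphism algebra of $d$. The pair $(\mathcal D,d\circ\Sigma x)$ is then also operadic, with right adjoint $\Sigma^{-1}G$ and operad $sA$.

**(F5) Bar constructions** ([HA, §5.2.2], [BCN, §3]). Let $\epsilon:R\to1$ be an augmented algebra in a monoidal category with compatible realizations. The comonad $\epsilon_!\epsilon^*$ is given by tensoring with the coaugmented coalgebra $\operatorname{Bar}R=1\otimes_R1$. This is the coendomorphism coalgebra of the trivial left module:
$$\operatorname{Map}(\operatorname{Bar}R,N)\simeq\operatorname{Map}_R(\epsilon^*1,\epsilon^*1\otimes N).$$
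Its functoriality in $R$ is induced by restriction of scalars. For a reduced spectral operad $A$, the operad $KA$ is the aritywise dual of $\operatorname{Bar}A$.

## 3. Connected bialgebras

For unital operads $Q$ and $O$, let
$$\mathcal B(Q,O)\subset\operatorname{Alg}_O(\operatorname{coAlg}_Q\mathcal E)=[\operatorname{Env}O\boxtimes(\operatorname{Env}Q)^{op},\mathcal E]$$
be the full subcategory of *connected* objects, meaning those with $X(0)\simeq\mathbb S$. The unit and counit $\mathbb S\to X\to\mathbb S$ compose to the identity. So $X$ is connected exactly when either of them is an equivalence in arity zero.

This subcategory is closed under tensor products, realizations and the action of $\mathcal M$, all of which are computed in $\mathcal E$. Maps $f:O\to O'$ and $g:Q'\to Q$ give commuting $\mathcal M$-linear restriction functors $f^*$ and $g^*$.

**Lemma 3.1.** *The functor $f^*:\mathcal B(Q,O')\to\mathcal B(Q,O)$ has a left adjoint $f_!$. The Beck–Chevalley maps $f_!g^*\to g^*f_!$ and $f_!(X\circ N)\to f_!(X)\circ N$ are equivalences.*

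*Proof.* Apply (F2) to $\mathcal D=\operatorname{coAlg}_Q\mathcal E$. The functors $g^*$, $-\circ N$ and $X\mapsto X(0)\in\mathrm{Sp}$ out of $\mathcal D$ are symmetric monoidal and preserve colimits. Hence they commute with $f_!$.

A bialgebra $X$ is connected exactly when $X(0)$ is the initial $O$-algebra in spectra. Since $f_!$ preserves initial objects, it preserves connectedness. ∎

We may therefore pass coherently to left adjoints in the variable $O$. Formally, apply [HA, 4.7.4.18] to the simplicial diagrams $\mathcal B(Q,O)\times\mathcal M^\bullet\to\mathcal M^\bullet$ that encode the actions. This makes $\mathcal B(Q,O)$ a functor to $\mathcal M$-categories, contravariant in $Q$ through $g^*$ and covariant in $O$ through $f_!$.

The domain of this functor has the initial object $(E_\infty,E_0)$. In $\mathcal B(E_\infty,E_0)$, choose the coalgebra $\mathbb S\oplus x$ with trivial reduced comultiplication. Its images
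$$d=d_{Q,O}\in\mathcal B(Q,O)$$
lift $\mathcal B$ to a functor to pointed $\mathcal M$-categories. By (F2), the underlying $O$-algebra of $d$ is free on $x$. In particular, $d(n)=\Sigma^\infty_+O(n)$.

## 4. Proof of Theorem A

Fix a finite operad $Q$ and put $\mathcal K=\mathcal B(Q,E_0)$. Let $u:\mathcal K\to\mathcal M$ take the part of positive arity. This functor is $\mathcal M$-linear and conservative. It preserves colimits, since those of $\mathcal K$ are computed in $\mathcal E_{\mathbb S/}$.

**Lemma 4.1.** *The functor $u$ has a right adjoint $C$, with*
$$C(M)(I)\simeq\bigoplus_\pi Q(\pi)^\vee\otimes\bigotimes_{b\in\pi}M(b).\tag{2}$$
*The counit $uC(M)\to M$ is the projection to the summand of the one-block partition. The projection maps $C(M)\circ N\to C(M\circ N)$ are equivalences.*

*Proof.* Consider the limit in $\mathcal E$ of the objects $M^{\otimes n}$ over $\coprod_nQ(n)_{h\Sigma_n}$. The spectrum $M^{\otimes n}(I)$ is a sum indexed by the surjections $I\to\{1,\dots,n\}$, and $\Sigma_n$ permutes these freely. So in arity $I$ the limit is the finite sum
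$$\bigoplus_\pi\operatorname{map}\Big(\Sigma^\infty_+Q(\pi),\bigotimes_{b\in\pi}M(b)\Big).$$
Since $Q$ is finite, this equals (2), and the limit is preserved by smashing with any spectrum.

In a fixed arity, each of $Y\otimes-$ and $-\circ N$ is a finite sum of functors $X\mapsto X(J)\otimes Z$ with $Z$ a spectrum. Both therefore preserve the limit. By the dual of (F2), the limit is the cofree $Q$-coalgebra $C(M)$, and its formation commutes with $-\circ N$. The description of the counit uses $Q(1)\simeq *$.

It remains to account for coaugmentations. The inclusion $\mathrm{Sp}\to\mathcal E$ and its right adjoint $X\mapsto X(0)$ form a symmetric monoidal adjunction, which passes to coalgebras. So if $X(0)$ is the terminal coalgebra $\mathbb S$, the space of coalgebra maps $\mathbb S\to X$ is contractible. Thus $\mathcal K$ is the full subcategory of such $X$ in $\operatorname{coAlg}_Q\mathcal E$. It contains $C(M)$, and
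$$\operatorname{Map}_{\mathcal K}(X,C(M))\simeq\operatorname{Map}_{\mathcal E}(X,M)\simeq\operatorname{Map}_{\mathcal M}(uX,M).\qquad∎$$

Put $t(M)=d_{Q,E_0}\circ M$. Then $ut\simeq\mathrm{id}$ as $\mathcal M$-linear functors, so $t$ preserves colimits. It therefore has a right adjoint $P$, the functor of *primitives*, and $PC\simeq\mathrm{id}$.

**Proposition 4.2.** *The pair $(\mathcal K,d)$ is operadic. Moreover, $PX(1)\simeq X(1)$, and $P$ preserves aritywise finite objects.*

*Proof.* The canonical resolution $X\to X^\bullet=(Cu)^{\bullet+1}X$ is split in $\mathcal E$, and so are all its tensor powers. By (F1), it is a limit cone in $\mathcal K$, and it remains one after applying $-\circ N$. Hence
$$PX\simeq\operatorname{Tot}PX^\bullet,\qquad PX^r\simeq(uC)^r\,uX.$$

By (2), $PX^r(I)$ is a finite sum over chains of partitions $\pi_0,\dots,\pi_r$ of $I$, where $\pi_0$ has one block and each partition refines the preceding one. Each summand is a smash product of spectra $Q(J)^\vee$ with $\bigotimes_{b\in\pi_r}X(b)$.

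The $r$ codegeneracies apply the counit to the $r$ copies of $uC$. The $j$-th one thus projects onto the summands with $\pi_{j-1}=\pi_j$. It follows that the total fibre $N^r(X)(I)$ of the cube of codegeneracies is the sum over *strict* chains.

The fibre of $\operatorname{Tot}_r\to\operatorname{Tot}_{r-1}$ is $\Omega^rN^r(X)$, and we have:

- (a) $N^0(X)=uX$;
- (b) $N^r(X)(I)=0$ for $r\ge|I|$;
- (c) for $r\geq1$, $N^r(X)(I)$ involves only the $X(b)$ with $|b|<|I|$.

By (b), the totalization is a finite limit in each arity. So $P$ preserves realizations and aritywise finiteness, and $PX(1)\simeq X(1)$.

Suppose $X\to Y$ is an equivalence in arities below $n$. By (a) and (c), the maps $PX(n)\to PY(n)$ and $X(n)\to Y(n)$ have equivalent fibres. By induction on $n$, $P$ is conservative.

The projection map for $P$ is an equivalence on each object $C(M)$. Indeed, projection maps compose, and those for $C$ and for $PC\simeq\mathrm{id}$ are equivalences. By (b), the totalization commutes aritywise with smash products, and hence with $-\circ N$. So the projection map for any $X$ is the composite equivalence
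$$PX\circ N\simeq\operatorname{Tot}(PX^\bullet\circ N)\simeq\operatorname{Tot}P(X^\bullet\circ N)\simeq P(X\circ N).\qquad∎$$

**Proof of Theorem A.** Let $i:E_0\to O$ be the initial map. By Lemma 3.1, $d_{Q,O}\circ-\simeq i_!t$, and this functor has right adjoint $Pi^*$. The functor $i^*$ is conservative, preserves realizations, and is $\mathcal M$-linear. By Proposition 4.2, the pair $(\mathcal B(Q,O),d)$ is therefore operadic.

Define $\mathbb P(Q,O)$ to be the corresponding spectral operad. By Section 3 and (F4), this is functorial in both variables, and (1) holds. Part (2) follows from (F3), since $d$ is the free algebra on $x$.

For (3), name the four operads $A,A',B,B'$ as in the introduction. Horizontal extension of scalars is $f_!$, so horizontal restriction of scalars is $f^*$. Vertical extension of scalars is $g^*$.

The square of extension functors was defined by taking the mate of the equivalence $g^*f^*\simeq f^*g^*$. Passing back to horizontal right adjoints recovers this equivalence. In terms of modules, it is the canonical map
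$$B\circ_AY\longrightarrow B'\circ_{A'}Y,\qquad Y\in\operatorname{LMod}_{A'}(\mathcal M).$$
Taking $Y=A'$ proves (3). ∎

The underlying sequence of $\mathbb P(Q,O)$ is $P(d)$. By Proposition 4.2, $\mathbb P(Q,O)$ is reduced if $O$ is reduced, and aritywise finite if $O$ is finite.

For reduced $O$, let $e_{Q,O}\in\mathcal B(Q,O)$ correspond to the trivial left $\mathbb P(Q,O)$-module $x$.

**Lemma 4.3.** *The bialgebra $e_{Q,O}$ is the restriction of $e_{Q,E_\infty}$. Its underlying coalgebra is $C(x)$.*

*Proof.* Restriction of scalars preserves trivial modules, which gives the first claim. For $e=e_{Q,O}$, we have $e(1)\simeq Pe(1)=\mathbb S$. The projection $ue\to x$ onto arity one is adjoint to a coalgebra map $e\to C(x)$. On primitives, this is the equivalence $x=Pe\to ue\to x$. Now use that $P$ is conservative. ∎

## 5. Moving $E_k$ between the variables

We need the classical bar–cobar equivalence for connected algebras, in a form that respects tensor products and the action of $\mathcal M$.

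**Proposition 5.1.** *The bar construction gives a symmetric monoidal $\mathcal M$-linear equivalence*
$$\mathsf b:\mathcal B(E_0,E_1)\longrightarrow\mathcal B(E_1,E_0),$$
*and $u\,\mathsf b(d)\simeq\Sigma x$.*

We will use the following observation twice.

$(*)$ If $X\in\mathcal B(Q,E_0)$ with $Q$ finite, and $uX$ is concentrated in arity one, then $X\simeq d\circ uX$.

Indeed, the equivalence $PX(1)\simeq X(1)$ gives a map $uX\to PX$. Its adjoint $tuX\to X$ becomes an equivalence after applying $u$.

*Proof of Proposition 5.1.*

**Construction.** The category $\mathcal T=\operatorname{Env}E_1\boxtimes(\operatorname{Env}E_0)^{op}$ classifies augmented algebras, and $\mathcal T^{op}$ classifies coaugmented coalgebras. Let $\widehat{\mathcal T}$ be obtained from $\mathcal T$ by freely adjoining realizations. The bar construction of the universal augmented algebra is a symmetric monoidal functor $\mathcal T^{op}\to\widehat{\mathcal T}$. Restriction gives functors
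$$[\mathcal T,\mathcal E]\xleftarrow{\ \simeq\ }[\widehat{\mathcal T},\mathcal E]'\longrightarrow[\mathcal T^{op},\mathcal E].$$
Here the prime denotes the realization-preserving functors, and the first arrow is an equivalence by [HA, 4.8.1.10].

The middle category is stable under $\mathcal M$. It is closed under finite tensor products because $\Delta^{op}$ is sifted. By (F1), both arrows are symmetric monoidal and $\mathcal M$-linear. The resulting functor sends $R$ to $\operatorname{Bar}R=|R^{\otimes\bullet}|$, so it preserves realizations and connectedness. This defines $\mathsf b$.

**The free algebra.** Let $R=d$ be free on $x$. There is a cofibre sequence of left modules $R\otimes x\to R\to\mathbb S$. It gives a cofibre sequence $x\to\mathbb S\to\mathsf b(R)$. So $u\,\mathsf b(d)\simeq\Sigma x$, and $\mathsf b(d)\simeq d\circ\Sigma x$ by $(*)$. By (F4), $\mathsf b$ is therefore extension of scalars along a map of reduced operads
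$$\phi:\bar E_1\longrightarrow A:=s\mathbb P(E_1,E_0).$$

**The trivial algebra.** Now let $R=\mathbb S\oplus x$ be the trivial square-zero algebra, with augmentation $\epsilon$, and put $\Gamma=\mathsf b(R)$. There is a cofibre sequence of left modules
$$R\longrightarrow\epsilon^*\mathbb S\xrightarrow{\ \delta\ }\epsilon^*\Sigma x.$$
Let $p:\Gamma\to\Sigma x$ be adjoint to $\delta$. By (F5), $\epsilon_!\delta=(1\otimes p)\Delta$, where $\Delta$ is the comultiplication of $\Gamma$. Applying $\epsilon_!$ to the sequence shows that
$$(1\otimes p)\Delta:\Gamma\to\Gamma\otimes\Sigma x$$
has fibre $\mathbb S$. It is therefore an equivalence in positive arities.

Its $n$-fold iterate $\Gamma\to\Gamma\otimes(\Sigma x)^{\otimes n}$ is an equivalence in arities at least $n$. Since $\Gamma(0)=\mathbb S$, the map $p^{\otimes n}\Delta^{(n)}:\Gamma\to(\Sigma x)^{\otimes n}$ is an equivalence in arity $n$. These maps are the components of the coalgebra map
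$$\Gamma\to C(\Sigma x)=\bigoplus_{n\geq0}(\Sigma x)^{\otimes n},$$
which is therefore an equivalence. It follows that
$$A\circ_{\bar E_1}x\simeq\Sigma^{-1}P\Gamma\simeq x.$$

**Conclusion.** The cofibre $W$ of $\phi$ is a right $\bar E_1$-module with $W(1)=0$. The last display gives $W\circ_{\bar E_1}x=0$. If $n$ were the least arity with $W(n)\neq0$, the bar complex would give $(W\circ_{\bar E_1}x)(n)\simeq W(n)$, a contradiction. So $\phi$ is an equivalence, and hence so is $\mathsf b$. ∎

**Proof of Theorem B(1) and (2).** Apply $\operatorname{Alg}_O\operatorname{coAlg}_Q$ to $\mathsf b$. By (F1), we obtain $\mathcal M$-linear equivalences
$$\mathcal B(Q,O\boxtimes E_1)\simeq\mathcal B(Q\boxtimes E_1,O).\tag{3}$$
They are natural for restriction in both variables, and hence also after passing to left adjoints in $O$.

At the initial pair $(E_\infty,E_0)$, the image of $d$ has positive part $\Sigma x$. By $(*)$, this image is $d\circ\Sigma x$. So (3) carries $d$ to $d\circ\Sigma x$, coherently for all pairs. Whenever $Q$ and $Q\boxtimes E_1$ are both finite, (F4) now gives a natural equivalence
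$$\mathbb P(Q,O\boxtimes E_1)\simeq s\mathbb P(Q\boxtimes E_1,O).$$

Apply this to the pair $(E_0,Q)$. It gives $\overline{Q\boxtimes E_1}\simeq s\mathbb P(E_1,Q)$, which is aritywise finite. So $Q\boxtimes E_1$ is finite whenever $Q$ is, and part (1) follows by induction on $k$.

Since $E_\infty\boxtimes E_1\simeq E_\infty$, the reduced operad $A=\mathbb P(E_\infty,E_\infty)$ satisfies $A\simeq sA$. The finite spectrum $A(n)$ is thus equivalent to $\Sigma^{n-1}A(n)$, so it vanishes for $n\geq2$. This proves (2). ∎

By construction, extension of scalars along $\bar E_{k+m}\simeq s^k\mathbb P(E_k,E_m)\to s^k\bar E_m$ is, up to the shift, the $k$-fold bar construction. This is how the corresponding map in (1) is described in [HL] and [ACBH].

## 6. Koszul duality

Let $\mathcal E^f$ and $\mathcal M^f$ be the full subcategories of aritywise finite sequences. We first make precise how we dualize them.

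The formula
$$DX(I)=\operatorname{map}_{\mathcal E}(X,x^{\otimes I})\simeq\operatorname{map}(X(I),\mathbb S)$$
defines a lax symmetric monoidal functor $D:\mathcal E^{op}\to\mathcal E$. Day convolution is a finite sum in each arity, so $D$ restricts to a symmetric monoidal anti-equivalence of $\mathcal E^f$.

An exact symmetric monoidal functor $\mathcal E^f\to\mathcal E$ that is left Kan extended from the compact objects of $\mathcal E$ is determined by its value on $x$. The same holds for maps between such functors. This identifies $\mathcal M^f$, with reversed product, with a full monoidal subcategory of $\operatorname{Fun}^\otimes(\mathcal E^f,\mathcal E^f)$.

By the partition formula for $\circ$, conjugation by $D$ preserves this subcategory, and it sends $-\circ N$ to $-\circ DN$. So $D$ is a monoidal anti-equivalence of $\mathcal M^f$, compatible with the action on $\mathcal E^f$. This is the structure by which the dual of an aritywise finite cooperad is an operad.

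**Proof of Theorem B(3).** By (F1), $D$ gives an anti-equivalence between the aritywise finite objects of $\mathcal B(Q,O)$ and those of $\mathcal B(O,Q)$. It is compatible with restriction and with the actions of $\mathcal M^f$.

We claim that $De_{Q,O}\simeq d_{O,Q}$, naturally in $O$. Both sides are restricted from the case $O=E_\infty$, so it suffices to treat that case. Write $e$ and $d$ for the two objects.

By Lemma 4.3, the underlying $Q$-algebra of $De$ is $DC(x)$. It has the universal property of the free algebra on $x$ among aritywise finite algebras. The free algebra $\Sigma^\infty_+Q$ is itself aritywise finite, so $De$ is free on $x$ as a $Q$-algebra. Furthermore,
$$\operatorname{Map}(d,De)\simeq\operatorname{Map}(x,PDe)\simeq\Omega^\infty De(1)\simeq\Omega^\infty\mathbb S.$$
The unit of $\mathbb S$ gives a map $d\to De$ that is an equivalence in arity one. Both underlying $Q$-algebras are free on their arity-one parts, so this map is an equivalence. This proves the claim.

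Put $A=\mathbb P(Q,O)$. It is reduced and aritywise finite, so $\operatorname{Bar}A$ is aritywise finite. By (F5), $\operatorname{Bar}A$ is the coendomorphism coalgebra of $e_{Q,O}$.

Applying $D$, we find that $KA$ is the endomorphism algebra of $d_{O,Q}$ for the action of $\mathcal M^f$. The operad $\mathbb P(O,Q)$ lies in $\mathcal M^f$ and has the same universal property. Hence $KA\simeq\mathbb P(O,Q)$. On both sides, functoriality in $O$ is induced by the restriction functors, and $D$ intertwines these. ∎

## 7. The PBW theorem and its applications

**Proof of Theorem C.**

(1) Apply Theorem A(3) to the maps $E_0\to E_\infty$ and $O\to E_\infty$. The corners are identified by Theorems A(2) and B(2).

(2) Put $A=\mathbb P(Q,O)$, and call the ambient category $\mathcal C$. Give $\mathbb N$-filtered and $\mathbb N$-graded objects of $\mathcal C$ the Day convolution. The functors $\operatorname{colim}$ and $\operatorname{gr}$ are symmetric monoidal and preserve colimits. So they commute with the left action of $\mathcal M$ and with $U$.

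Filtered objects with $X_0=0$ are stable under this action. On them, $\operatorname{colim}$ has the right adjoint
$$c(V)=(0\to V\xrightarrow{=}V\xrightarrow{=}\cdots).$$
As the right adjoint of a linear functor, $c$ is lax linear, so it carries $A$-algebras to $A$-algebras. Thus $U(c\mathfrak g)$ is a filtered $\bar O$-algebra with colimit $U\mathfrak g$.

The algebra $\operatorname{gr}c\mathfrak g$ is concentrated in weight one. For any two $A$-algebras $X,Y$ concentrated in weight one,
$$\operatorname{Map}_A(X,Y)\simeq\operatorname{Tot}\operatorname{Map}(A^{\circ\bullet}\circ X,Y)\simeq\operatorname{Map}(X,Y),$$
because $A$ is reduced. So $\operatorname{gr}c\mathfrak g$ is naturally a trivial algebra, and
$$\operatorname{gr}U(c\mathfrak g)\simeq(\bar O\circ_Ax)\circ\mathfrak g,$$
with $\mathfrak g$ placed in weight one.

The left $\bar O$-module $\bar O\circ_Ax$ is the augmentation ideal of $e_{Q,O}$. By Lemma 4.3, it is restricted from a left $\bar E_\infty$-module, and its $n$-th term is $Q(n)^\vee$. For $Q=E_\infty$, this $\bar E_\infty$-module is free on $x$, because $e_{E_\infty,E_\infty}=d_{E_\infty,E_\infty}$ by Theorem B(2).

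(3) Write $L=\mathbb L_O$, and apply the preceding construction with $\mathcal C=\mathcal E$ and $\mathfrak g=L$. There is a filtered map
$$\bar O\circ c(L)\longrightarrow\bar O\circ_Lc(L).$$
Its colimit is the action map $\bar O\circ L\to\bar O$. By (1), its associated graded is the map $\bar O\circ L\to\bar E_\infty\circ L$ induced by $O\to E_\infty$.

In arity $I$, the source is the sum of the spectra $\Sigma^\infty_+O(\pi)\otimes\bigotimes_{b\in\pi}L(b)$, where the summand for $\pi$ enters at stage $|\pi|$. Since $O(2)\ne\emptyset$, we may choose a point $\mu_\pi\in O(\pi)$ for every $\pi$.

Restricting to these points gives a map of $\mathbb N$-filtered spectra. It is an equivalence on associated gradeds, because each composite $*\to O(\pi)\to E_\infty(\pi)$ is an equivalence. It is therefore an equivalence on colimits:
$$(\mu_\pi):\ \bigoplus_\pi\bigotimes_{b\in\pi}L(b)\xrightarrow{\ \simeq\ }\Sigma^\infty_+O(I).\tag{4}$$
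∎

The splitting (4) is the analogue of the PBW basis of ordered monomials. It cannot be equivariant in general: for $O=E_1$ and $|I|=2$, the module $\mathbb Z[\Sigma_2]$ is indecomposable.

**Proof of Corollary D.** Theorem B(1), with $Q=E_\infty$, gives
$$\mathbb L_{O\boxtimes E_k}\simeq s^k\mathbb L_O.$$
The underlying spectrum of $(s^k\mathbb L_O)(n)$ is $\Sigma^{k(n-1)}\mathbb L_O(n)$. Applying (4) to $O\boxtimes E_k$ gives the stated splitting.

By (4), $\mathbb L_O(n)$ is a retract of $\Sigma^\infty_+O(n)$, so it has a Poincaré series $\ell_n(q)$. The Künneth theorem and the exponential formula turn the two splittings into
$$\log F_O=\sum_{n\ge1}\ell_n(q)\frac{t^n}{n!},\qquad \log F_{O\boxtimes E_k}=\sum_{n\ge1}q^{k(n-1)}\ell_n(q)\frac{t^n}{n!}.$$
Comparing these gives the formula. ∎

**Proof of Corollary E.** Write $L=\mathbb L_O$. By (4), $L(I)$ is a retract of a wedge of $0$-spheres. It is thus connective, with free homology concentrated in degree zero, and so it is itself such a wedge. Also by (4), the operad map $H_0L\to\mathbb Z[O]$ is injective.

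The comultiplication of $H_0d=\mathbb Z[O]$ is the map of $O$-algebras for which the generator is primitive. The component of the iterated comultiplication at a partition $\pi$ is therefore
$$\Delta_\pi(\theta)=\bigotimes_{b\in\pi}\theta|_b,\qquad\theta\in O(I),$$
where $\theta|_b$ inserts the unit into the inputs outside $b$. This is the comultiplication of [LP]. The map $L\to\bar O$ underlies the coalgebra map $tL=tPd\to d$, so $H_0L$ consists of primitives.

Conversely, let $z\neq0$ be primitive. Use (4) to write $z=\sum_\rho\mu_\rho(z_\rho)$, with $z_\rho\in\bigotimes_{b\in\rho}H_0L(b)$. The comultiplication is multiplicative and the elements of $H_0L$ are primitive. Hence $\Delta_\pi\mu_\rho(z_\rho)$ vanishes unless $\rho$ refines $\pi$, and it equals $z_\pi$ when $\rho=\pi$.

Choose $\pi$ with the greatest number of blocks such that $z_\pi\ne0$. Then $\Delta_\pi z=z_\pi\ne0$. Since $z$ is primitive, $\pi$ has one block, and so $z\in H_0L(I)$. ∎

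**Example 1.** For $O=E_1$, we have $F_O=(1-t)^{-1}$. Corollary D gives $F_{E_{k+1}}=(1-q^kt)^{-1/q^k}$. This recovers the classical Poincaré polynomial $\prod_{j=1}^{n-1}(1+jq^k)$ of the configuration space of $n$ points in $\mathbb R^{k+1}$.

**Example 2.** Let $O=\mathrm{Mag}$ be the operad of unital magmas. Then $F_O=1+t+t^2+2t^3+5t^4+\cdots$. So for $n=1,2,3,4$, the spectrum $\mathbb L_{\mathrm{Mag}}(n)$ is a wedge of $1,1,8,78$ spheres.

Rationally, the operad of primitives of $\mathrm{Mag}$ is the Sabinin operad, by work of Shestakov–Umirbaev and Pérez-Izquierdo (see [Lo]). Thus $\mathbb L_{\mathrm{Mag}}$ is a spectral Sabinin operad, and Theorem C is the nonassociative PBW theorem over the sphere.

By Corollary D, the spaces of operations of $\mathrm{Mag}\boxtimes E_k$ in arities three and four have Poincaré polynomials
$$1+3q^k+8q^{2k}\qquad\text{and}\qquad1+6q^k+35q^{2k}+78q^{3k}.$$
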